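\documentclass[1p,12pt,number,sort&compress,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Undecidability of Singular Initial Value Problems for Scalar
  Quasi-Linear Equations of Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

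\begin{abstract}
  We prove that no algorithm decides whether an initial value problem for a
  single equation $g(x,u,u')u''=f(x,u,u')$ has a classical solution, where
  $f$ and $g$ are integer polynomials of bounded degree.  The same holds for
  uniqueness and for regularity of the solutions.  For the existence problem
  the order two is minimal.  In the opposite direction, we show that existence
  is decidable for all polynomial equations $g(x)u''=f(x,u,u')$, whatever the
  multiplicity of the zero of $g$: if there is a solution, then there is a
  non-oscillating one.  Simple zeros were treated by Liang and by Seiler and
  Sei\ss.
\end{abstract}

\begin{keyword}
  singular initial value problems \sep impasse points \sep undecidability \sep
  interval exchanges \sep Hardy fields
  \MSC[2020] 34A09 \sep 34A12 \sep 03D35 \sep 12H05
\end{keyword}

\end{frontmatter}

\section{Introduction}

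This article deals with initial value problems for scalar \emph{quasi-linear}
ordinary differential equations
\begin{equation}\label{eq:ql}
  g(x,u,\dots,u^{(q-1)})\,u^{(q)}=f(x,u,\dots,u^{(q-1)})
\end{equation}
whose initial data form an \emph{impasse point}, i.\,e.\ a zero of $g$.  At
such a point the existence, the uniqueness and the regularity of solutions are
all in doubt.  Seiler and Sei\ss\ \cite{ss} translated these three questions
into questions about stationary points of a vector field on a jet bundle.
Extending work of Liang \cite{liang}, they answered them for the
\emph{semi-linear} equations
\begin{equation}\label{eq:sl}
  g(x)u''=f(x,u,u')
\end{equation}
at a simple zero of $g$.  Their answer is read off from two eigenvalues and a
resonance parameter.  As further tasks they name multiple zeros of $g$,
coefficients $g$ depending on $u$ or $u'$, and a combination of their geometry
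with algorithms of Newton--Puiseux type.  The natural goal of this programme is
a procedure which takes polynomials $f$, $g$ and returns the answers.  We show
that for the existence question this goal can be reached for all equations
\eqref{eq:sl}, and that it cannot be reached for the general equation of second
order.

The first part of the article (Sections \ref{sec:tame} and \ref{sec:semi})
contains the positive results.  We prove that an initial value problem for a
polynomial equation \eqref{eq:sl} which has any solution also has one that lies
in a Hardy field (Theorem \ref{thm:semi}).  Nothing is assumed about the zero
of $g$ or about the derivatives of $f$.  It follows that existence of one- and
two-sided solutions is decidable for this class.

The second part (Sections \ref{sec:dioph}--\ref{sec:main}) proves our main
result, Theorem \ref{thm:main}.  From any Diophantine equation we compute
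coprime integer polynomials $f$, $g$ such that
\begin{equation}\label{eq:ivp}
  g(x,u,u')u''=f(x,u,u')\,,\qquad u(0)=u'(0)=0
\end{equation}
has a solution of class $\mathcal{C}^{2}$ if and only if the Diophantine
equation has \emph{no} solution.  Hence solvability of \eqref{eq:ivp} is
undecidable, even in bounded degree.  A variant shows the same for uniqueness
and regularity (Corollary \ref{cor:uniq}).

Undecidability is known for several problems about differential equations with
many unknowns; see Denef and Lipshitz \cite{dl84,dl89} and Gra\c{c}a, Buescu
and Campagnolo \cite{gbc}.  Recently, Korda \cite{korda} proved that Lyapunov
stability of polynomial vector fields is undecidable, and a supplement to that
paper treats dimension five.  In dimension three, machines can be simulated by
flows which are assembled piecewise \cite{moore,amp}.  We know of no earlier
result of this kind for a polynomial equation \eqref{eq:ql} of second order.
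Such an equation seems too small for a computation: its phase space is a plane,
the third variable $x$ is monotone, and a single rational function $f/g$ has to
serve everywhere.

Two observations overcome this.  Firstly, the solution need not store the
unknowns of the Diophantine equation.  As $x$ tends to $0$, every candidate
appears in the digits of $x^{-2}$, and it can be tested by linear inequalities
between fractional parts.  The digit coding resembles the one used for
universal Diophantine equations \cite{jones}, and reductions to one real
variable go back to Richardson \cite{rich}; see also \cite{lacz}.  Secondly, a
solution may run through infinitely many further impasse points before it
reaches the initial point.  Three local behaviours of the kind described in
\cite{ss} then act as switching elements, which stop solutions, reverse their
order, or let them branch.  With these we build an interval exchange that
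computes the fractional parts.  That solutions can be glued at singular points
to obtain wild behaviour is familiar from Rubel's universal equation
\cite{rubel}.

The article is organised as follows.  Section \ref{sec:tame} fixes our
conventions and collects what follows from known results about formal series
and transseries.  Section \ref{sec:semi} treats \eqref{eq:sl}.  Section
\ref{sec:dioph} contains the arithmetic and Section \ref{sec:gates} the
analysis needed for the main result, which is proved in Section \ref{sec:main}.

\section{Smooth and Non-Oscillating Solutions}
\label{sec:tame}

Throughout, $f$ and $g\neq0$ are coprime real polynomials, and the values of
$u,\dots,u^{(q-1)}$ are prescribed at $x=0$.  In statements about algorithms,
all coefficients and initial values are rational.  A \emph{solution} is a
function of class $\mathcal{C}^{q}$ which satisfies \eqref{eq:ql} at every
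point.  A solution of the initial value problem is \emph{one-sided} if it is
defined on some interval $[0,x_{0})$ or $(-x_{0},0]$, and \emph{two-sided} if
it is defined around $0$.  We identify solutions which agree near $0$.  As in
\cite{ss}, an impasse point is \emph{proper} if $f$ vanishes there too.

If one insists on smooth solutions, then known results settle the existence
problem in every order.  We include the short deduction.

\begin{proposition}\label{prop:smooth}
  Every solution $\hat{u}\in\RR[[x]]$ of \eqref{eq:ql} is the Taylor series of
  a smooth two-sided solution.  Hence the existence of a smooth solution of an
  initial value problem is decidable.
\end{proposition}

\begin{proof}
  Let $Q(x,u,\dots,u^{(r)})$ be an irreducible polynomial of least order $r$
  which annihilates $\hat{u}$.  If $r=0$, then $\hat{u}$ is algebraic and
  converges.  Otherwise $S=\partial Q/\partial u^{(r)}$ does not annihilate
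  $\hat{u}$.  Put
  $X=\partial_{x}+u'\partial_{u}+\dots+u^{(r)}\partial_{u^{(r-1)}}$.  The
  $r$-jet of $\hat{u}$ is a formal invariant curve of the vector field
  $SX-X(Q)\partial_{u^{(r)}}$, and the field does not vanish along it.  By Le
  Gal and Sanz S\'anchez \cite[Thm.~2]{lgs}, each half-branch of such a curve
  is the asymptotic expansion of a trajectory.  On these two trajectories we
  have $S\neq0$, and $Q=0$ because $Q$ is a first integral.  So they are
  prolonged graphs of solutions of $Q=0$.  All higher derivatives are
  polynomials in the $r$-jet divided by powers of $S$, and hence have the same
  expansions as those of $\hat{u}$.  Thus the two halves form a smooth function
  $u$.  Modulo the derivatives of $Q$, a product $S^{m}(gu^{(q)}-f)$ reduces to
  a polynomial of order at most $r$ annihilating $\hat{u}$, i.\,e.\ to a
  multiple of $Q$.  So $u$ solves \eqref{eq:ql}.

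  The initial conditions are imposed by substituting $p+x^{q}\tilde{u}$ for
  $u$, with a polynomial $p$.  Solvability in $\RR[[x]]$ is decidable by
  \cite[Thm.~3.1]{dl84}.
\end{proof}

Solutions of finite regularity are not detected by power series, although they
occur already in the generic situations of \cite{ss}.  A \emph{Hardy field} is
a field of germs of real functions at $x=0^{+}$ which is closed under
differentiation.  We call a germ \emph{non-oscillating} if it lies in a Hardy
field containing $\RR(x)$, and likewise at $0^{-}$.  Let $\TT$ be the ordered
differential field of transseries in $1/x$ \cite{adh,vdh}; it contains all real
formal Puiseux series in $x$.  By a \emph{system} we mean finitely many
conditions $P=Q$ or $P=o(Q)$ between differential polynomials in several
unknowns.  We use three theorems of Aschenbrenner, van den Dries and van der
Hoeven.
\begin{enumerate}[label=(T\arabic*)]
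\item If a differential polynomial in one unknown over $\TT$ takes opposite
  signs at two elements of $\TT$, then it has a zero between them
  \cite[Sect.~2]{adhicm}.
\item A system over $\RR(x)$ is solvable in $\TT$ if and only if it is solvable
  in a Hardy field containing $\RR(x)$ \cite[Cor.~7]{adhmax}.
\item For systems over $\QQ(x)$ this solvability is decidable
  \cite[Cor.~3]{adhmax}.
\end{enumerate}

\begin{lemma}\label{lem:dec}
  Consider a class of equations \eqref{eq:ql} such that for every one-sided
  solution there is a non-oscillating solution on the same side with the same
  $q$-jet at $0$.  Then the existence of one-sided and of two-sided solutions
  is decidable in this class.
\end{lemma}

\begin{proof}
  Let $p$ be the polynomial of degree less than $q$ given by the initial data.
  By l'H\^opital's rule, a non-oscillating germ $u$ is of class
  $\mathcal{C}^{q}$ up to $0$ with Taylor polynomial $p+Cx^{q}$ if and only if
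  $u-p-Cx^{q}=o(x^{q})$.  Together with \eqref{eq:ql} and $C'=0$ this is a
  system for $u$ and $C$, and (T3) applies.  For two-sided solutions we add an
  unknown for $u(-x)$, with the same $C$.  By (T2), it does not matter whether
  the two halves are required to lie in the same Hardy field.
\end{proof}

\begin{corollary}\label{cor:first}
  For $q=1$ the existence of one- and two-sided solutions is decidable.
\end{corollary}

\begin{proof}
  The polynomials $f$ and $g$ have finitely many common zeros.  Hence
  $g(x,u(x))\neq0$ for small $x\neq0$ along any solution $u$.  By a theorem of
  Singer \cite[Thm.~1.2]{adhicm}, every solution of a first-order equation
  \eqref{eq:ql} with this property is non-oscillating.
\end{proof}

\section{Semi-Linear Second-Order Equations}
\label{sec:semi}

Solutions of second-order equations may oscillate.  For \eqref{eq:sl}, a
maximum principle shows that an oscillating solution is never alone.

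\begin{theorem}\label{thm:semi}
  If a polynomial equation \eqref{eq:sl} has a solution $u$ on $[0,x_{0})$,
  then it has a non-oscillating solution with the same $2$-jet at $0$.
  Consequently, the existence of one- and two-sided solutions of initial value
  problems for \eqref{eq:sl} is decidable.
\end{theorem}

\begin{proof}
  After subtracting a polynomial we have $u=o(x^{2})$.  Put $F=f/g$,
  $P[h]=h''-F(x,h,h')$ and $V=\{h\in\TT:h=o(x^{2})\}$.  By (T2) and Lemma
  \ref{lem:dec}, it suffices to show that $P$ has a zero in $V$.  Assume that
  it has none.  By (T1), and after replacing $u$ by $-u$ if necessary, $P>0$ on
  $V$.

  \emph{Step 1: for some algebraic germ $\psi$, the zeros of $u-\psi$
    accumulate at $0$.}  This is a Rolle argument of the type used in
  \cite{cms}.  If the claim is false, then for every cylindrical algebraic
  decomposition of the plane the graph of $u$ lies, for small $x>0$, in one
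  open cell.  Let $Q(x,u,u')\neq0$ be a polynomial.  We choose the
  decomposition so that the real zeros of $Q$ over this cell are finitely many
  analytic semialgebraic graphs $u'=\varphi(x,u)$, and so that each
  $\Delta=F(x,u,\varphi)-\varphi_{x}-\varphi\varphi_{u}$ has constant sign on
  it.  Along the solution, $w=u'-\varphi(x,u)$ satisfies $w'=\Delta+aw$ with a
  continuous function $a(x)$.  So $w\exp(-\int a)$ is constant or strictly
  monotone.  Hence $Q$ vanishes along $u$ either for all small $x>0$ or for
  none.  Therefore $\RR(x,u,u')$ is a Hardy field, and (T2) contradicts our
  assumption.

  Clearly $\psi=o(x^{2})$, and we subtract it too.  From now on the zeros of
  $u$ accumulate at $0$, the coefficients of $F$ are convergent Puiseux series,
  and still $P>0$ on $V$.  We call a Puiseux polynomial $h$ \emph{low} if $u>h$
  for all small $x>0$, and \emph{high} otherwise.  Thus $0$ is high and
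  $-cx^{2}$ is low for all real $c>0$.  In particular, every high $h\leq0$ lies
  in $V$.

  \emph{Step 2: there are no low $h_{1}$, high $h_{2}\leq0$ and $b\in\QQ$ such
    that, for all small $x>0$,}
  \begin{equation}\label{eq:slide}
    P[h_{2}-cx^{b}](x)>0\quad\text{for all real }c\geq0\text{ with }
    h_{2}(x)-cx^{b}\geq h_{1}(x)\,.
  \end{equation}
  Indeed, $(h_{2}-u)x^{-b}$ is non-positive at the zeros of $u$ and
  non-negative at arbitrarily small points.  So it has local maxima with a
  value $c\geq0$ at arbitrarily small points $x$.  At such a point the function
  $h=h_{2}-cx^{b}$ touches $u$ from below.  Thus $P[h](x)\leq0$ and
  $h(x)=u(x)>h_{1}(x)$.

  We obtain a contradiction by constructing $h_{1}$, $h_{2}$ and $b$.

  \emph{Step 3: expansion of the cut between low and high.}  We start with
  $\psi=0$.  Given $\psi$, let $\epsilon=1$ if $\psi$ is low and $\epsilon=-1$
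  if it is high.  A monomial $z=cx^{b}$ with $c>0$ and $b\in\QQ$ is
  \emph{large} if exactly one of $\psi$ and $\psi+\epsilon z$ is low.  Let $a$
  be the supremum of the exponents of the large monomials.  Suppose that
  $a\in\QQ$ and that some but not all monomials $cx^{a}$ are large.  Then we
  replace $\psi$ by $\psi+\epsilon c^{*}x^{a}$, where $c^{*}$ is the threshold
  value, and repeat.  The exponents added in this way exceed $2$ and increase
  strictly, and the first coefficient is negative.  Here we treat the case that
  the process stops.

  If $a=\infty$, then we take for $h_{1}<h_{2}$ the germs $\psi$ and
  $\psi+\epsilon x^{b}$ with large $b$.  As $P[\psi]$ is a positive Puiseux
  series, \eqref{eq:slide} holds.

  Let $a$ be finite.  With $z=cx^{b}$ we have
  $P[\psi+\epsilon cx^{b}]=\sum_{d}R_{d}(x,b)z^{d}$, where the $R_{d}$ are
  polynomials in $b$ with Puiseux series as coefficients.  For fixed $b$, one
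  term dominates this sum unless $z$ is comparable to one of finitely many
  rational powers $x^{a'}$.  The critical exponents $a'$ depend only on the
  orders of the series $R_{d}(\cdot,b)$, so they are the same for all $b\neq a$
  near $a$.  Hence there are monomials $z_{1}$ and $z_{2}$, of which only the
  second is large, such that one term dominates for $z_{1}\leq z\leq z_{2}$.
  With rational numbers $b_{-}<a<b_{+}$ close to $a$, the pair $(z_{1},z_{2})$
  is
  \begin{itemize}
  \item $(x^{b_{+}},x^{b_{-}})$ if $a$ is irrational,
  \item $(x^{b_{+}},cx^{a})$ with small $c$ if all monomials $cx^{a}$ are
    large,
  \item $(cx^{a},x^{b_{-}})$ with big $c$ if none of them is large.
  \end{itemize}
  Let $h_{1}<h_{2}$ be the germs $\psi+\epsilon z_{1}$ and
  $\psi+\epsilon z_{2}$; then $h_{2}\leq0$.  We can arrange that $b$ is the
  exponent of $h_{2}-\psi$.  If this exponent is $a$, we put $b=a$ from the
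  outset.  Otherwise we first choose $b=b_{\pm}$ closer to $a$ than every
  critical exponent $a'\neq a$, and then the other monomial.  The dominant term
  is positive because $P[h_{2}]>0$.  So \eqref{eq:slide} holds.

  \emph{Step 4: the process does not stop.}  Then it yields Puiseux polynomials
  $\psi_{i+1}=\psi_{i}+c_{i}x^{a_{i}}$ with $c_{i}\neq0$, where
  $\psi_{i+1}-x^{a_{i}}$ is low and $\psi_{i+1}+x^{a_{i}}$ is high.  Write
  $jh=(h,xh',x^{2}h'')$.  We call a polynomial $Q$ in three variables over the
  convergent Puiseux series \emph{stable} if, for all large $i$, we have
  $Q(j\psi_{i})\neq0$ and $Q(j\psi_{i}+z)=(1+o(1))Q(j\psi_{i})$ whenever the
  vector $z$ is $O(x^{a_{i}})$.  If $P$ is stable, then \eqref{eq:slide} holds
  for the two germs just named and $b=a_{i}$.

  If the $a_{i}$ have a common denominator, then the $\psi_{i}$ converge to a
  formal Puiseux series in $V$.  As $P$ does not vanish there, it is stable.
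  Otherwise every $Q\neq0$ is stable, by an induction on the degree which
  follows an idea of Grigoriev and Singer \cite{gs}.  Degree $0$ is trivial.
  If the non-zero first partial derivatives of $Q$ are stable, then the mean
  value theorem gives
  \begin{displaymath}
    Q(j\psi_{i}+z)=Q(j\psi_{i})+x^{e}\ell(z)+o(x^{e+a_{i}})
  \end{displaymath}
  for large $i$, with a fixed $e\in\QQ$ and a fixed linear form $\ell\neq0$.
  If $\ord Q(j\psi_{i})<e+a_{i}$ for one large $i$, then $Q$ is stable.  If
  not, then $\ord Q(j\psi_{i+1})>e+a_{i}$ for all large $i$.  Since
  $\ell(1,a_{i},a_{i}^{2}-a_{i})\neq0$ for large $i$, this forces
  $\ord Q(j\psi_{i})=e+a_{i}$.  So $a_{i}$ lies in the group generated by $e$,
  by $a_{0},\dots,a_{i-1}$ and by the exponents in the coefficients of $Q$.
  Then the $a_{i}$ have a common denominator after all.
\end{proof}

\section{Diophantine Equations and Fractional Parts}
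\label{sec:dioph}

From now on, $n$ is a large \emph{real} variable, which will eventually be
$x^{-2}$.  We order the ring $\LL=\QQ[n,n^{-1}]$ by the behaviour as
$n\to\infty$.  Let $\fr{z}\in[-\frac12,\frac12]$ be the real number $z$ minus
the nearest integer, with ties broken so that $\fr{-z}=-\fr{z}$.  A \emph{form}
is a finite sum of terms $R(n)\fr{P(n)}$ with $R,P\in\LL$.  Although forms are
linear in the fractional parts, they can express multiplication.

\begin{lemma}\label{lem:forms}
  From a Diophantine equation one can compute forms $L_{1},\dots,L_{J}$ with
  the following properties.
  \begin{enumerate}[label=(\roman*)]
  \item If the equation has an integer solution, then there is a sequence
    $n_{\nu}\to\infty$ along which all $L_{j}$ and all fractional parts
    occurring in them tend to $0$.
  \item Otherwise $\max_{j}|L_{j}(n)|\to\infty$ as $n\to\infty$.
  \end{enumerate}
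\end{lemma}

\begin{proof}
  With additional unknowns we replace the equation by a system of equations of
  degree at most two in $\alpha_{1},\dots,\alpha_{d}$.  Put $h=2^{d+1}$ and
  consider integers $a_{1},\dots,a_{2h}$ with
  \begin{equation}\label{eq:square}
    a_{h+m}=\sum_{i+j=m}a_{i}a_{j}\qquad(1\leq m\leq h)\,.
  \end{equation}
  We require $a_{i}=0$ for all $i\leq h$ other than $2,4,\dots,2^{d}$, and we
  identify $\alpha_{i}$ with $a_{2^{i}}$.  The sums $2^{i}+2^{j}$ with
  $i\leq j$ are distinct, so each $\alpha_{i}^{2}$ and each
  $2\alpha_{i}\alpha_{j}$ with $i<j$ is one of the numbers $a_{h+m}$.  Thus the
  given equation is equivalent to \eqref{eq:square} together with finitely many
  affine equations $\lambda(a_{1},\dots,a_{2h})=0$ over $\ZZ$.

  Put $E=9h$ and $Q=(15h+1)!$, and let
  \begin{displaymath}
    P_{i}=\frac{n^{E+3i+1}}{E+3i+1}\quad(0\leq i\leq2h)\,,\qquad
    A_{i}=n^{3}\fr{P_{i-1}}-\fr{P_{i}}\quad(1\leq i\leq2h)\,.
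  \end{displaymath}
  Constants are forms for large $n$, since $1=n\fr{1/n}$.  Our forms are
  \begin{gather}
    n^{E+1}\fr{n/Q}\,,\qquad n^{2}\fr{P_{i}}\,,\qquad
    n\lambda(A_{1},\dots,A_{2h})\,,\label{eq:forms1}\\
    n^{3h+1}\Bigl(n^{2E}\bigl(2n\fr{n}-\fr{n^{2}}\bigr)-
       \sum_{m=1}^{h}A_{h+m}n^{-3m}\Bigr)\,.\label{eq:forms2}
  \end{gather}

  Assume that they are bounded along a sequence $n\to\infty$.  The first form
  gives $n=N+N^{-E}Y$ with $N\in Q\ZZ$ and $Y=O(1/n)$.  By the binomial
  theorem, $P_{i}\equiv N^{3i}Y+O(n^{-3h-3})$ modulo $\ZZ$.  Hence the numbers
  $Y_{i}=\fr{N^{3i}Y}$ are $O(n^{-2})$.  The integers
  $a_{i}=N^{3}Y_{i-1}-Y_{i}$ satisfy
  \begin{displaymath}
    a_{i}=O(n)\,,\qquad A_{i}=a_{i}+O(n^{-3h})\,,\qquad
    Y=\sum_{i=1}^{2h}a_{i}N^{-3i}+Y_{2h}N^{-6h}\,.
  \end{displaymath}
  So they solve the affine equations for large $n$.  Moreover,
  $2n\fr{n}-\fr{n^{2}}=(n-N)^{2}$, and therefore \eqref{eq:forms2} equals
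  \begin{equation}\label{eq:forms3}
    (1+o(1))\,N^{3h+1}\Bigl(Y^{2}-\sum_{m=1}^{h}a_{h+m}N^{-3m}\Bigr)+o(1)\,.
  \end{equation}
  Let $d_{m}=O(N^{2})$ be the difference of the two sides of \eqref{eq:square}.
  As \eqref{eq:forms3} is bounded, the integer
  $\sum_{m\leq h}d_{m}N^{3(h-m)}$ is $O(1/N)$ and hence zero.  Since
  $d_{m}=o(N^{3})$, all $d_{m}$ vanish.  So there is an integer solution, which
  proves (ii).

  Conversely, let $a_{1},\dots,a_{2h}$ be a solution.  For $N\in Q\ZZ$ tending
  to $\infty$ we put $Y=\sum a_{i}N^{-3i}$ and $n=N+N^{-E}Y$.  Now $Y$ and all
  $Y_{i}$ are $O(n^{-3})$, and the bracket in \eqref{eq:forms3} is
  $O(n^{-3h-3})$.  The same computations give (i).
\end{proof}

\section{Impasse Points as Gates}
\label{sec:gates}

We first describe the switching elements abstractly and then realise any finite
sequence of them by a second-order equation.

\begin{definition}
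  A \emph{gate} consists of a type $b\in\{1,2,3\}$ and of a \emph{support}
  $[m-w,m+w]\subseteq[-5,5]$ with $m,w\in\LL$ and $w>0$.  For a given large
  $n$, a pair of an input $y$ and an output $y^{*}$ is \emph{admissible} if
  either $|y-m|\geq w$ and $y^{*}=y$, or both lie in the support and
  \begin{itemize}
  \item $y=y^{*}=m$ in the case $b=1$ (a \emph{sieve}),
  \item $y^{*}=2m-y$ in the case $b=2$ (a \emph{flip}),
  \item no further condition holds in the case $b=3$ (a \emph{reset}).
  \end{itemize}
\end{definition}

Our model of a gate with support $[-1,1]$ is the equation $dr/ds=Z_{b}(s,r)$
with the first integral $I$, where
\begin{equation}\label{eq:model}
  Z_{b}=\frac{b}{2}\cdot\frac{r\,s^{2b-1}}{s^{2b}+D^{2}}\,,\qquad
  I=r^{4}+\frac{r^{4}}{D}\,,\qquad D=s^{2b}+r^{4}\,.
\end{equation}
Solutions coming from $s=-\infty$ with $|r|>1$ miss the origin.  Those with
$|r|<1$ run into it like $|s|^{b/2}$.  Thus $b/2$ plays the role of the
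quotient of the two eigenvalues in \cite{ss}, and a flip corresponds to a
smooth resonance.  Directly from \eqref{eq:model} we get
\begin{equation}\label{eq:Zbounds}
  \begin{gathered}
    |sZ_{b}|\leq2|r|\,,\qquad |Z_{b}|\leq2D^{-3/4-1/(2b)}\,,\\
    |Z_{b}|+|\partial_{r}Z_{b}|+|s\,\partial_{s}Z_{b}|\leq Cs^{-2}
    \quad\text{for }|s|\geq1\,.
  \end{gathered}
\end{equation}

Let gates $(b_{j},m_{j},w_{j})$, $1\leq j\leq k$, be given, and let $M\geq1$ be
an integer with $w_{j}\geq n^{-M}$ for all $j$.  We use the fast time
$t=n^{9M}$ and denote derivatives with respect to it by a dot.  In this section
$t$ is always sufficiently large, and constants may depend on the gates.  For
an unknown function $\xi(t)$ we put
\begin{displaymath}
  \eta=\dot{\xi}\,,\qquad y=\frac{\eta-1}{\xi}\,,\qquad
  v=\frac{\eta^{2}-1}{\eta^{2}+1}\,,\qquad c=\frac{v}{\xi}+\xi
\end{displaymath}
and consider the equation
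\begin{equation}\label{eq:osc}
  \ddot{\xi}=\frac{\eta^{4}-1}{4\xi}-\frac{\xi(1+\eta^{2})^{2}}{4}+\xi\,\Theta\,.
\end{equation}
A short computation shows that it implies
\begin{equation}\label{eq:cy}
  \frac{dc}{d\xi}=\frac{4\Theta}{(1+\eta^{2})^{2}}\,,\qquad
  \dot{y}=A+\Theta\,,\qquad
  A=\frac{y^{2}(\eta^{2}+2\eta-1)-(1+\eta^{2})^{2}}{4}\,.
\end{equation}
For $\Theta=0$ the orbits are the curves $v=c\xi-\xi^{2}$, where $-1\leq v<1$.
Those with $|c|<2$ are closed and pass through both points
$(\xi,\eta)=(0,\pm1)$.  There is no equilibrium.  We place the gates just
behind the point $(0,1)$ by setting
\begin{equation}\label{eq:Theta}
  \begin{gathered}
    \Theta=\sum_{j=1}^{k}\bigl(\Theta_{j}+\beta_{j}\ell_{j}(t\xi)\bigr)\,,\qquad
    \Theta_{j}=w_{j}\,(t^{2}\eta+j)\,Z_{b_{j}}(s_{j},r_{j})\,,\\
    s_{j}=t(t\xi-j)\,,\qquad r_{j}=\frac{y-m_{j}}{w_{j}}\,,\qquad
    \ell_{j}(z)=\frac{1}{(1+(z-j)^{2})^{k}}\prod_{i\neq j}\frac{z-i}{j-i}\,.
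  \end{gathered}
\end{equation}
Here $\beta_{j}\in\QQ(n)$ is the value of
$\dot{m}_{j}-A-\sum_{i\neq j}\Theta_{i}$ at the \emph{centre} $s_{j}=r_{j}=0$
of the $j$th gate.  It is bounded by \eqref{eq:Zbounds}.  This correction
prevents logarithmic terms at the flips.

The right hand side of \eqref{eq:osc} is a rational function of $n$, $\xi$ and
$\eta$.  It is regular except on the line $\xi=0$ and at the centres.  By a
solution of \eqref{eq:osc} we mean a $\mathcal{C}^{2}$ function which satisfies
it outside a discrete set of times.  A solution is \emph{in the $j$th gate}
while $|t\xi-j|<\frac12$ and $\eta>\frac12$.  Its input and output are the
values of $y$ at $t\xi=j-\frac12$ and at $t\xi=j+\frac12$.  Outside the gates,
\begin{equation}\label{eq:outside}
  |\Theta|\leq C\,\frac{1+|\eta|}{1+t^{2}\xi^{2}}\,.
\end{equation}
Indeed, for $|t\xi-j|\geq\frac12$ the last bound in \eqref{eq:Zbounds} applies
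to $\Theta_{j}$.  For $|t\xi-j|<\frac12$ and $\eta\leq\frac12$ we have
$|r_{j}|\geq t/C$, and the second bound gives $Z_{b_{j}}=O(t^{-3})$.

\begin{lemma}\label{lem:gate}
  \begin{enumerate}[label=(\roman*)]
  \item If a solution defined on a half-line enters a gate with an input
    $|y|\leq6$, then it traverses the gate in time $O(1/t)$.  Input and output
    form an admissible pair up to errors $O(n^{-2M})$.
  \item Let $(y,y^{*})\in[-5,5]^{2}$ be admissible.  Assume that both numbers
    have distance at least $n^{-M}$ from the end points of the support and, in
    the case of a sieve, lie outside of it.  Then a solution arriving with
    input $y$ can be continued through the gate with output
    $y^{*}+O(n^{-2M})$ and with $\ddot{\xi}=O(t^{2})$.  If $y^{*}\neq m$ lies
    in the support of a reset, then this continuation is not of class
    $\mathcal{C}^{3}$.
  \end{enumerate}
\end{lemma}

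\begin{proof}
  We drop the index $j$ where possible and argue as long as $|y|\leq20$.  The
  estimates will show that this bound is never reached.  We have
  $\eta=1+O(1/t)$ and $\dot{s}=t^{2}\eta+j+2s/t=t^{2}(1+o(1))$.  So the passage
  takes time $O(1/t)$, and $s\in[-t/2,t/2]$ can serve as independent variable.
  The function $R=A+\Theta-\Theta_{j}-\dot{m}$ of $(t,\xi,y)$ vanishes at the
  centre, and \eqref{eq:Zbounds} gives $\partial_{y}R=O(1)$ and
  $\partial_{\xi}R=O(t)$.  From $w\dot{r}=\Theta_{j}+R-\dot{w}r$ we obtain
  \begin{equation}\label{eq:pert}
    \frac{dr}{ds}=Z_{b}(s,r)+e\,,\qquad
    |e|\leq\frac{C}{t^{2}w}\Bigl(\frac{|s|}{t}+|r|\Bigr)\,.
  \end{equation}
  With $p=r^{4}/D\in[0,1]$ we have $\partial_{r}I=4r^{3}+4p(1-p)/r$.  Hence
  $|r\,\partial_{r}I|\leq4I$ and $|\partial_{r}I|\leq4|r|^{3}+4|s|^{-b/2}$.  As
  $dI/ds=e\,\partial_{r}I$, it follows for $s\neq0$ that
  \begin{displaymath}
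    \Bigl|\frac{d}{ds}\log(1+I)\Bigr|\leq
    \frac{C}{t^{2}w}\bigl(1+|s|^{-1/2}\bigr)\,.
  \end{displaymath}
  So $I$ has one-sided limits at $s=0$.  On each of the halves $s<0$ and $s>0$,
  the quantity $\vartheta=wI^{1/4}$ changes by $O((tw)^{-1/4})=O(n^{-2M})$.  We
  have $|y-m|\leq\vartheta$, with equality up to $O(t^{-2})$ at both ends of
  the gate.  Since $\vartheta$ vanishes where $r$ does, $r$ keeps its sign on
  each half unless $\vartheta=O(n^{-2M})$ there.

  (i) If $r(0)\neq0$, then $I$ is continuous and $I(0)>1$.  Thus, up to the
  stated error, the input lies outside the support and equals the output.  If
  $r(0)=0$, then both limits of $I$ are at most $1$, so input and output lie in
  the support up to this error.  This suffices for a reset.  Since $\xi$ is of
  class $\mathcal{C}^{2}$, we have $r=\lambda s+o(s)$ for some $\lambda$.  For
  a sieve, both limits of $I$ are therefore $0$.  For a flip, both are
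  $\lambda^{4}/(1+\lambda^{4})$, and $r$ changes its sign if $\lambda\neq0$.

  (ii) If $y$ lies outside the support, then $r^{4}\geq I-1\geq n^{-M}/C$.  The
  solution stays where the equation is regular, and $Z_{b}=O(n^{2M})$ by
  \eqref{eq:Zbounds}.  Now let $y$ lie in the support, so that $b\geq2$.  For
  $s<0$ we have $p\leq I\leq1-n^{-M}/C$.  So $\mu=r|s|^{-b/2}$ satisfies
  $\mu^{4}=p/(1-p)=O(n^{M})$, and $\mu$ has a limit $\mu_{-}$ at $s=0$ because
  $I$ has one.  From
  \begin{equation}\label{eq:mu}
    Z_{b}=\frac{br}{2s}\cdot\frac{1}{1+s^{2b}(1+\mu^{4})^{2}}
  \end{equation}
  we see that $dr/ds$ tends to $-\mu_{-}$ for a flip and to $0$ for a reset.
  For $s>0$, \eqref{eq:pert} and \eqref{eq:mu} give a system for $(\mu,t)$
  whose right hand side is continuous and locally $O(s^{-1/2})$.  By
  Carath\'eodory's theorem, it has a solution with any prescribed value
  $\mu_{+}$ of $\mu$ at $s=0$.  For a flip we take $\mu_{+}=-\mu_{-}$.  For a
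  reset we take the value with
  $\mu_{+}(1+\mu_{+}^{4})^{-1/4}=(y^{*}-m)/w$.  In both cases $r$ is of class
  $\mathcal{C}^{1}$, so $\xi$ is of class $\mathcal{C}^{2}$, and the output is
  as claimed.  Here $|Z_{b}|\leq2|\mu|=O(n^{M})$ for $|s|\leq1$.  Thus always
  $Z_{b}=O(t)$ and $\ddot{\xi}=O(t^{2})$.  Finally, $r\sim\mu_{+}s^{3/2}$ with
  $\mu_{+}\neq0$ is impossible if $\xi$ is of class $\mathcal{C}^{3}$.
\end{proof}

The next lemma controls \emph{all} solutions, however large they are.

\begin{lemma}\label{lem:lap}
  \begin{enumerate}[label=(\roman*)]
  \item Every solution of \eqref{eq:osc} on a half-line $[t_{0},\infty)$
    eventually runs through the gates $1,\dots,k$ cyclically for ever.  Each
    such \emph{lap} takes bounded time, so that $n$ changes by $O(n^{-2M})$.
    Each input of the first gate satisfies $|y|\leq4$ and differs by $O(1/t)$
    from the preceding output of the last gate.
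  \item A solution leaving the last gate with $|y|\leq\frac32$ can be continued
    to the first gate.  On the way $\xi$, $\dot{\xi}$ and $\ddot{\xi}$ are
    uniformly bounded, and the time needed is bounded from below.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \eqref{eq:cy} and \eqref{eq:outside}, $c$ changes by $O(1/t)$ along any
  piece of a solution which starts at time $t$, avoids the gates and has
  monotone $\xi$.  At a zero of $\xi$, equation \eqref{eq:osc} forces
  $\eta=\pm1$, and $c$ is continuous there with value $\ddot{\xi}$.  Near the
  point $(0,1)$, for bounded $c$ or $y$, we have $c=y+O(\xi)$.

  (i) For $|\eta|\leq\frac12$ we find
  \begin{displaymath}
    \sgn(\xi)\,\ddot{\xi}\leq-\frac{15}{64|\xi|}-\frac{|\xi|}{4}+O(1/t)
    \leq-\frac13\,.
  \end{displaymath}
  So while $\xi>0$, a solution crosses the strip $|\eta|\leq\frac12$ at most
  once, downwards and in bounded time.  While $\xi<0$ the same holds upwards.
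  It cannot have $\xi>0$ and $\eta>\frac12$ for ever, nor $\xi<0$ and
  $\eta<-\frac12$.  For then $|\xi|\to\infty$ with bounded $c$, which
  contradicts $c\xi-\xi^{2}=v\geq-1$.  Hence it circles the origin for ever.

  At a passage through $(0,-1)$ we must have $|c|<3$.  Otherwise we follow the
  solution forwards or backwards so that $\xi$ gets the sign of $c$.  Then
  $v>0$, and hence $\eta<-1$, until $|\xi|=1$.  There $v=|c|-1>1$, which is
  impossible.  So the next input of the first gate satisfies $|y|\leq4$.  By
  Lemma \ref{lem:gate}(i), the solution traverses all gates with $|y|\leq6$.
  Thus $c$ and $\xi$ remain bounded, and the time of a lap is bounded too.

  (ii) Here $-1\leq v\leq c^{2}/4<\frac23$, which bounds $\eta$ and gives
  $|\xi|\leq3$.  So the solution can be continued wherever $\xi\neq0$.  Near
  $\xi=0$ we take $\xi$ as independent variable.  The equations for $c$ and $t$
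  then have continuous right hand sides, because $y$ is a continuous function
  of $(\xi,c)$ near $\eta=1$ and $\Theta_{j}\to0$ near $\eta=-1$.  Peano's
  theorem continues the solution, and
  $\ddot{\xi}=(1+\eta^{2})^{2}(c-2\xi)/4+\xi\Theta$ is continuous and bounded.
  The turning points have $|\xi|>\frac13$, which gives the last claim.
\end{proof}

\section{Quasi-Linear Second-Order Initial Value Problems}
\label{sec:main}

We now evaluate the forms of Lemma \ref{lem:forms} by a piecewise translation.
We omit vanishing terms and forms.  Since $\fr{\cdot}$ is odd, we may assume
that $R>0$ in each term $R\fr{P}$.  After adding an integer to $P=\pm1/n$, we
also have $|P|\geq2$.  Choose an integer $e$ with $n^{-e}<R<n^{e}$ for all
terms, and put $\kappa=n^{-e'}$ with an integer $e'$ to be fixed shortly.  To a
term of $L_{j}$ we assign the modulus $\rho=\kappa n^{3je}R$.  We number all
terms by increasing moduli $\rho_{1}\leq\dots\leq\rho_{l}$, and $P_{i}$ denotes
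from now on the argument of the $i$th term.  The terms of $L_{1}$ come first,
then those of $L_{2}$, and so on.  If the $i$th term is the last one of
$L_{j}$, then we put $\sigma_{i}=\min(\rho_{i}/4,\kappa n^{3je})$, and
otherwise $\sigma_{i}=\rho_{i}/4$.  A number $z$ with $|z|<\kappa$ is
\emph{accepted at $n$} if
\begin{equation}\label{eq:accept}
  \Bigl|z+\sum_{h\leq i}\rho_{h}\fr{P_{h}}\Bigr|<\sigma_{i}
  \qquad(1\leq i\leq l)\,.
\end{equation}

\begin{lemma}\label{lem:accept}
  If the Diophantine equation has no integer solution, then for large $n$ no
  number is accepted.  If it has one, then for large $\nu$ every $z$ with
  $|z|<\kappa$ is accepted at $n_{\nu}$.
\end{lemma}

\begin{proof}
  The inequalities \eqref{eq:accept} for the last terms of the forms imply
  $|L_{j}(n)|\leq2$ for all $j$.  Along the sequence $n_{\nu}$, the left hand
  side of \eqref{eq:accept} is $o(\rho_{i})$ because the fractional parts tend
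  to $0$.  For the last term of $L_{j}$ it is also $o(\kappa n^{3je})$ because
  $L_{1},\dots,L_{j}$ tend to $0$.
\end{proof}

For each $i$ we choose points $p_{i}\in\LL$ and $q_{i}=p_{i}-\rho_{i}P_{i}$.
The intervals of length $\rho_{i}$ centred at them are the \emph{entry} and the
\emph{exit}, and their convex hull is the $i$th \emph{track}.  For large $e'$
the tracks can be placed disjointly in $[0,\frac13]$.  Let
$S=(\frac34-\kappa,\frac34+\kappa)$.  We define an injective partial map
$T_{n}$ of $[0,1]$ by the following translations of disjoint open intervals,
which we call the \emph{sources}.
\begin{enumerate}[label=(\alph*)]
\item $S$ is moved to $p_{1}+(-\kappa,\kappa)$.
\item The $i$th track without its exit is moved by $\rho_{i}$ towards the exit.
\item For $i<l$, the \emph{window} $q_{i}+(-\sigma_{i},\sigma_{i})$ is moved to
  $p_{i+1}+(-\sigma_{i},\sigma_{i})$.
\item The two parts of each exit beside its window are moved to disjoint
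  subintervals of $[\frac35,\frac{19}{20}]$.
\end{enumerate}
The last window $q_{l}+(-\sigma_{l},\sigma_{l})$ is not a source.  We follow an
orbit only until it uses rule (d) or leaves the sources.  This happens within
$n^{a}$ steps, for a computable integer $a$.

An orbit through $p_{i}+z$ with $|z|<\rho_{i}/4$ reaches the exit at a point
$q_{i}+z'$ with $z'\equiv z+\rho_{i}P_{i}$ modulo $\rho_{i}\ZZ$.  This point
lies in the window if and only if $|z+\rho_{i}\fr{P_{i}}|<\sigma_{i}$, and then
$z'=z+\rho_{i}\fr{P_{i}}$.  Hence \emph{the orbit of $\frac34+z\in S$ ends in
  the last window if and only if $z$ is accepted.}

\begin{theorem}\label{thm:main}
  From a Diophantine equation one can compute coprime polynomials
  $f,g\in\ZZ[x,u,u']$ which have a proper impasse point at the origin and the
  following properties.
  \begin{enumerate}[label=(\roman*)]
  \item If the Diophantine equation has no integer solution, then the initial
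    value problem \eqref{eq:ivp} has a two-sided solution.
  \item If it has an integer solution, then $gu''=f$ has no solution at all on
    any interval $(0,x_{0})$ or $(-x_{0},0)$.
  \end{enumerate}
  There is a constant $d_{0}$ such that the existence of one-sided and of
  two-sided solutions of \eqref{eq:ivp} is undecidable already for $f$ and $g$
  of degree at most $d_{0}$.
\end{theorem}

\begin{proof}
  \emph{The gates.}  The complements in $[0,1]$ of the domain and of the range
  of $T_{n}$ have equal length.  Cutting them into matching pieces, we extend
  $T_{n}$ to an exchange of finitely many intervals with end points in $\LL$.
  Two adjacent intervals are interchanged by flipping their union and then each
  of them.  So $T_{n}$ is the restriction of a product of flips, and each flip
  is supported on a union of the exchanged intervals in their current
  positions.

  Choose an integer $M>2a$ such that $n^{a-M}=o(\kappa)$ and such that $n^{-M}$
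  is of smaller order than the length of each exchanged interval.  Put
  $\sigma=2n^{-M}$.  Let $U$ be the union of the sources, each shortened by
  $\sigma$ at both ends.  Our sequence of gates has three parts.  It begins
  with two sieves for each component $[m-w,m+w]$ of $[-5,5]\setminus U$, with
  the supports $[m-w,m+w]$ and $[m-w/4,m+3w/4]$.  The flips follow.  The last
  gate is a reset with support $[\frac12,1]$.  All half-widths are at least
  $n^{-M}$, and we consider the corresponding equation \eqref{eq:osc}.

  Let $y$ be the input of the first gate in some lap of a solution.  The two
  sieves of a component have different centres.  So Lemmas \ref{lem:gate} and
  \ref{lem:lap} show that $y$ lies within $O(n^{-2M})$ of $U$, and hence at
  least $\sigma/2$ inside a source.  The input in the next lap is
  $T_{n}(y)+O(n^{-2M})$, unless rule (d) applies.  In that case the reset acts,
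  and the next input lies in $S$, the only source near $[\frac12,1]$.  All end
  points are bounded elements of $\LL$ and thus have bounded derivatives with
  respect to $n$.  During $O(n^{a})$ laps, $n$ and all end points change by
  $O(n^{a-2M})$.  By induction we obtain:
  \begin{enumerate}[label=($*$)]
  \item Let a lap start with input $y$ at a parameter
    $n_{0}+O(n_{0}^{a-2M})$.  Until rule (d) is used, the inputs of the
    following laps agree with the orbit of $y$ under the \emph{fixed} map
    $T_{n_{0}}$ up to an error $O(n_{0}^{2a-2M})=o(\sigma)$.
  \end{enumerate}

  \emph{The solvable case.}  Assume that \eqref{eq:osc} has a solution on a
  half-line.  By ($*$), among any $2n^{a}$ consecutive laps there is one with
  input in $S$.  So for large $\nu$ there is such a lap at a parameter
  $n_{\nu}+O(n_{\nu}^{a-2M})$.  By Lemma \ref{lem:accept}, the
  $T_{n_{\nu}}$-orbit of its input ends in the last window.  By ($*$), some
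  later input then fails to lie $\sigma/2$ inside a source.  This is a
  contradiction, so no solution of \eqref{eq:osc} exists on a half-line.

  \emph{The unsolvable case.}  The map $T_{n}$ is injective and preserves
  length.  Hence the points of $S$ whose orbit comes within $3\sigma$ of an end
  point of a source form a set of measure $O(n^{a}\sigma)=o(\kappa)$.  So for
  every large $n$ there is a point $y(n)\neq\frac34$ in $S$ whose orbit does
  not.  By Lemma \ref{lem:accept}, this orbit ends with rule (d).

  We start a solution with the input $y(n)$ for some large $n$.  By ($*$), its
  values keep a distance of at least $\sigma$ from the supports of the sieves
  and from the end points of all other supports.  So Lemmas \ref{lem:gate}(ii)
  and \ref{lem:lap}(ii) continue it from lap to lap until it arrives in the
  support of the reset, at a parameter $n'$ say.  There we choose the output
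  $y^{*}=y(n')$ and repeat the argument.  As the time of a lap is bounded from
  below, we get a solution on a half-line.  It satisfies $\xi,\dot{\xi}=O(1)$
  and $\ddot{\xi}=O(t^{2})$.

  \emph{The initial value problem.}  We substitute
  \begin{equation}\label{eq:subst}
    n=x^{-2}\,,\qquad t=x^{-18M}\,,\qquad u(x)=t^{-6}\xi(t)\,.
  \end{equation}
  Then \eqref{eq:osc} becomes $u''=f/g$ with coprime $f,g\in\ZZ[x,u,u']$.  For
  small $x\neq0$, the solutions of $gu''=f$ correspond exactly to those of
  \eqref{eq:osc}.  One direction follows by continuity.  For the other, a
  solution of $gu''=f$ can meet a zero of $g$ only if $f$ vanishes there.  On
  the line $\xi=0$ the quotient $f/g$ has a simple pole with non-zero residue
  as long as $\eta\neq\pm1$.  So the only common zeros of $f$ and $g$ are among
  the points $(\xi,\eta)=(0,\pm1)$ and the centres.  These are met at isolated
  times, since $\dot{\xi}\neq0$ or $\dot{s}_{j}\neq0$ there.

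  The right hand side of \eqref{eq:osc} stays bounded as $\xi\to0$ with
  $\eta=1$.  So $f$ and $g$ both vanish on the curve $\xi=0$, $\eta=1$, and
  hence at the origin, to which this curve tends as $x\to0$.  Claim (ii) is now
  clear.  In case (i), the solution constructed above defines an even function
  $u$ for small $x\neq0$.  Its derivatives up to order two are $O(1/t)$, as
  $dt/dx=O(t^{3/2})$ and $d^{2}t/dx^{2}=O(t^{2})$.  So it extends to a
  two-sided solution of \eqref{eq:ivp}.

  \emph{The degree.}  By the negative solution of Hilbert's tenth problem
  \cite{mat}, there is a fixed quadratic system, with an integer parameter in
  one constant term, whose solvability is undecidable.  The number of gates and
  all exponents in our construction can be bounded independently of this
  parameter.  This bounds the degrees of $f$ and $g$.
\end{proof}

Applied to $u^{(q-2)}$ in place of $u$, the theorem gives undecidability in
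every order $q\geq2$.  By Corollary \ref{cor:first}, no smaller order is
possible.  The other two questions of \cite{ss} follow with little extra work.

\begin{corollary}\label{cor:uniq}
  Consider initial value problems \eqref{eq:ivp} of a suitable bounded degree
  which are given together with a polynomial solution.  It is undecidable
  whether this solution is the only one.  It is also undecidable whether all
  solutions are of class $\mathcal{C}^{3}$, and whether all are smooth.
\end{corollary}

\begin{proof}
  We add to $\Theta$ the continuous rational function
  \begin{displaymath}
    \Theta_{0}=\frac{\eta^{3}}{t^{2}(1+\xi^{2})\bigl((\xi-10)^{2}+\eta^{2}\bigr)}
  \end{displaymath}
  and include it in the sums which define the $\beta_{j}$.  It satisfies
  \eqref{eq:outside} and is regular in the gates, so Section \ref{sec:gates}
  remains valid.  Now $g$ contains the factor $(\xi-10)^{2}+\eta^{2}$, and
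  $f/g$ is bounded near its zeros.  Hence $f$ vanishes there too, and $\xi=10$
  gives the polynomial solution $u=10x^{108M}$ of \eqref{eq:ivp}.

  The right hand side of \eqref{eq:osc} extends continuously to
  $(\xi,\eta)=(10,0)$ with a non-zero value.  So any other $\mathcal{C}^{2}$
  solution of $gu''=f$ meets this point only at isolated times and solves
  \eqref{eq:osc}.  If the Diophantine equation is solvable, then there is no
  such solution.  Otherwise there is the one constructed above.  By Lemma
  \ref{lem:gate}(ii), it is not of class $\mathcal{C}^{3}$ on any interval
  $(0,x_{0})$.
\end{proof}

\begin{remark}
  In the equations of Theorem \ref{thm:main}, no solution near $x=0$ runs
  inside the set $f=g=0$.  So the result does not depend on singular integrals,
  which are excluded in \cite{ss}.  The polynomial solution in Corollary
  \ref{cor:uniq} is a singular integral.
\end{remark}

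\section{Conclusions}

The existence problem for singular initial values is decidable for polynomial
quasi-linear equations of first order and for semi-linear equations of second
order.  It is undecidable for quasi-linear equations of second order.  The
obstruction lies entirely in the solutions of finite regularity, since the
existence of smooth solutions is decidable in every order.  It also limits what
can be proved about individual equations.  If the usual axioms of set theory
are consistent, then some Diophantine equation is unsolvable without this being
provable from them.  Theorem \ref{thm:main} turns it into an explicit problem
\eqref{eq:ivp} whose solvability is independent of these axioms.

Each of our solutions consists of infinitely many trajectories of the vector
field $g\partial_{x}+gu'\partial_{u}+f\partial_{u'}$, joined at stationary
points that accumulate at the initial point.  When $g$ depends only on $x$,
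such joints cannot occur.  We do not know whether uniqueness is decidable for
\eqref{eq:sl}, nor whether existence is decidable in the two remaining
univariate cases $g=g(u)$ and $g=g(u')$ proposed in \cite{ss}.  We have made no
attempt to obtain a small value of $d_{0}$.

\end{document}
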